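\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[english]{babel}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newcommand{\dem}[1]{\paragraph{Proof{#1}: }}
\def\enddem{\hfill$\square$\vskip 3mm}
\def\spec{{\rm Spec\,}}
\def\br{{\rm Br}}
\def\pic{{\rm Pic}}
\def\ef{{\rm EF}}
\def\et{{\rm Et}}
\def\calo{{\cal O}}
\def\G{{\bf G}_m}
\def\Z{{\bf Z}}
\def\F{{\bf F}}
\def\ov{\overline}

\title{The flat section conjecture for isotrivial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.} We determine all sections of the Nori fundamental gerbe of an isotrivial projective curve of genus at least $2$ over a local field, or an infinite finitely generated field, of characteristic $p$. A section either comes from a unique non-constant rational point, or is the canonical lift of a section of the \'etale fundamental group. Over local and global fields we also prove a pro-$p$ version.

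\paragraph{AMS codes:} 14H30, 14G05, 14F22, 14L15.

\paragraph{Keywords:} fppf cohomology, section conjecture, fundamental group scheme, Brauer group.

\section{Introduction}

Let $K$ be a field of characteristic $p>0$ and let $X$ be a smooth, projective, geometrically connected $K$-curve of genus at least $2$. An $X$-torsor under a finite $K$-group scheme $G$ can be evaluated at a rational point, which gives a class in the fppf cohomology set $H^1(K,G)$. When $K$ is global and $G$ is commutative, such classes are governed by the flat duality theorem of Artin, Mazur and Milne (\cite{Mi}, Chapter III; \cite{DH}). The conditions obtained in this way are linear, so they are conditions on zero-cycles rather than on points. The section conjecture asks whether the non-commutative group schemes supply the missing conditions: does a family of classes, compatible for {\it all} finite $G$, come from a point?

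Borne and Vistoli \cite{BV} made this question precise in arbitrary characteristic. Let $\ef(X)$ be Nori's Tannakian category of essentially finite vector bundles on $X$ (\cite{No}). Its gerbe of fibre functors is the {\it Nori fundamental gerbe}, and a {\it section} is a fibre functor
$$\omega:\ef(X)\to {\rm Vec}_K .$$
Every $x\in X(K)$ defines a section $\omega_x:E\mapsto x^*E$. In characteristic zero one recovers Grothendieck's Galois sections (cf.~\cite{EH}). In characteristic $p$, the sections of $\pi_1^{\textup{\'et}}(X)\to{\rm Gal}(K^s/K)$, up to conjugation by the geometric fundamental group, correspond to the fibre functors on a smaller category $\et(X)$. It consists of the bundles which are trivialized by a finite \'etale cover.

\smallskip

Isotrivial curves are the classical exception to the section conjecture. For instance, let $X_0$ be a curve over $\F_q$ without rational points and let $K=\F_q(t)$. Then $X=X_0\times_{\F_q}K$ has no rational point, although its \'etale fundamental group has sections because ${\rm Gal}(\ov{\F}_q/\F_q)$ is free. We shall see that these sections lift to $\ef(X)$. The purpose of this article is to show that such lifts account for the whole failure of the conjecture.

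Put $k=\bigcap_n K^{p^n}$. We say that $X$ is {\it isotrivial} if $X_{K^s}\cong X_0\times_{\ov k}K^s$ for some $\ov k$-curve $X_0$. A point of $X$ is then {\it constant} if it lies in $X_0(\ov k)$. An isotrivial curve is a $p^n$-th Frobenius twist for every $n$, and this provides a canonical tensor retraction
$$r:\ef(X)\to\et(X)$$
(see section~\ref{sechor}). A section is called {\it horizontal} if it is isomorphic to $\omega'\circ r$ for a fibre functor $\omega'$ on $\et(X)$. Thus each section of the \'etale fundamental group has exactly one horizontal lift.

\begin{theo}\label{main}
Let $K$ be a field of characteristic $p$ satisfying one of the following conditions:
\begin{enumerate}
\item[a)] $[K:K^p]=p$ and $\br(K)[p]\neq 0$;
\item[b)] $K$ is finitely generated and of transcendence degree at least $2$ over a perfect field.
\end{enumerate}
Let $X$ be an isotrivial smooth, projective, geometrically connected $K$-curve of genus at least $2$. Then $x\mapsto\omega_x$ is a bijection from the set of non-constant points of $X(K)$ onto the set of isomorphism classes of non-horizontal sections.
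\end{theo}

Local and global fields of characteristic $p$ satisfy a), so the theorem applies to every infinite finitely generated field of characteristic $p$. There is no restriction on $p$ or on the Jacobian of $X$. As b) allows an algebraically closed ground field, we also get a geometric statement.

\begin{cor}
Let $X_0$ be a smooth, projective, geometrically connected curve of genus at least $2$ over a perfect field $k$ of characteristic $p$. Let $V$ be a geometrically integral $k$-variety. Assume that $\dim V\geq 2$, or that $\dim V=1$ and $k$ is finite. Then the dominant rational maps from $V$ to $X_0$ correspond bijectively to the classes of non-horizontal sections of $X_0\times_k k(V)$.
\end{cor}

In case a), group schemes of $p$-power order are enough (Theorem~\ref{prop-p}). For a curve of $p$-rank zero, the non-constant points are therefore exactly the non-trivial classes in one non-abelian cohomology set $H^1(K,\pi^{\rm loc})$, where $\pi^{\rm loc}$ is pro-infinitesimal (Corollary~\ref{prank}). By contrast, the pro-$p$ section conjecture fails over number fields and $p$-adic fields (\cite{Ho}).

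\smallskip

The closest earlier result we know of is due to Creutz and Voloch \cite{CV1}. For a constant curve over a global function field, they show that an adelic point which survives all Frobenius descents is either global or locally constant. Related theorems on adelic points are proved in \cite{HV} for affine varieties and in \cite{CV2} for non-isotrivial curves; the link between adelic points and sections is explained in \cite{HS}. In those statements local points are part of the data. In Theorem~\ref{main} no point is given, and the main task is to produce one.

Brauer classes have been used for this task over $p$-adic fields by Koenigsmann \cite{Ko}, Stix \cite{St} and Pop--Stix \cite{PS}. We follow their principle that a section prevents the Brauer group of the base from dying in the associated covers. Our covers, however, are inseparable and singular, and the proof rests on two observations.
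\begin{itemize}
\item Suppose that $[K:K^p]=p$ and that the normalization of such a cover contains $K^{1/p}$. Then a Brauer class of order $p$ can survive only at a singular point. The line bundle which glues its local splittings is automatically torsion, and this makes the splitting visible to the section. Hence the cover has a separable point, and it has only finitely many.
\item Suppose on the contrary that no normalization contains $K^{1/p}$. Then the section is the fibre functor of two independent generic points over a separable extension of $K$. This forces it to be horizontal.
\end{itemize}
The first observation builds on three known ideas. Mehta and Subramanian \cite{MS} used $p$-torsion line bundles on cuspidal curves to show that Nori's group does not commute with base change. Towers of finite torsors are studied in \cite{ABETZ}. Harpaz and Skorobogatov \cite{HaSk} computed Brauer groups of singular curves from the normalization.

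\smallskip

The scope of our results is limited in three ways. They concern the Nori gerbe and do not settle the \'etale section conjecture. Theorem~\ref{main} is stated only for isotrivial curves. Finally, function fields of curves over an algebraically closed field, whose Brauer group vanishes, are not covered.

Section~\ref{secfib} collects properties of fibre functors and section~\ref{secbr} contains the argument with Brauer classes. Horizontal sections are studied in section~\ref{sechor}. The two cases of Theorem~\ref{main} are proved in sections~\ref{seca} and~\ref{secb}, and the pro-$p$ version in section~\ref{secp}.

\bigskip

{\bf Notation.} For a field $F$ we write $F^s$, $F^{\rm perf}$ and $\ov F$ for a separable, perfect and algebraic closure, and we set $F^{p^\infty}=\bigcap_nF^{p^n}$. If $F$ is separably closed, then $F^{p^\infty}$ is algebraically closed. We have $(K^s)^{p^\infty}=\ov k$. Separable extensions are not assumed to be algebraic. If $[F:F^p]=p$, MacLane's criterion shows that an extension of $F$ is separable if and only if it does not contain $F^{1/p}$.

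For an extension $\Omega$ of $K$ and $x\in X(\Omega)$, we denote by $\omega_x:\ef(X)\to{\rm Vec}_\Omega$ the fibre at $x$. Isomorphisms of fibre functors are tensor isomorphisms. Torsors under finite group schemes are fppf torsors.

\section{Fibre functors and their torsors}\label{secfib}

In this section and the next one, $X$ need not be isotrivial. The category $\ef(X)$ is a full subcategory of the category of vector bundles on $X$. It is the filtered union of its finitely generated Tannakian subcategories ${\cal C}_i$, and the gerbe of each ${\cal C}_i$ is finite (\cite{BV}). We use the following criterion. It is due to Biswas and dos Santos \cite{BdS} over an algebraically closed field and to Tonini and Zhang \cite{TZ} in general.

\begin{theo}\label{crit}
A vector bundle on a normal, proper, geometrically connected variety over a field is essentially finite if and only if it becomes trivial after pull-back by some proper surjective morphism.
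\end{theo}

Let $\omega$ be a section. Let $G_i$ be the finite $K$-group scheme of automorphisms of $\omega|_{{\cal C}_i}$. The scheme $Y_i$ of isomorphisms from $\omega|_{{\cal C}_i}\otimes\calo_X$ to the inclusion functor of ${\cal C}_i$ is a $G_i$-torsor over $X$. The transition maps between the $Y_i$ are finite and surjective. Set $Y_\infty=\varprojlim Y_i$. For every extension $\Omega$ of $K$ we have
\begin{equation}\label{points}
Y_\infty(\Omega)=\{(x,\varphi)\ :\ x\in X(\Omega),\ \ \varphi:\omega\otimes_K\Omega\stackrel{\sim}{\to}\omega_x\}.
\end{equation}
In particular $\omega$ comes from a rational point if and only if $Y_\infty(K)\neq\emptyset$. Note that $Y_\infty(\ov K)$ is never empty.

The direct image of $\calo_{Y_i}$ on $X$ is the object of ${\cal C}_i$ which $\omega$ sends to the regular representation $\calo(G_i)$. Hence $H^0(Y_i,\calo_{Y_i})=K$, and $Y_i$ is geometrically connected.

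\begin{lem}\label{unibranch}
Let $L$ be an extension of $K$. The curve $(Y_i)_L$ is irreducible, and the normalization of its reduced subscheme maps to it by a universal homeomorphism.
\end{lem}

\dem{} The quotient $X'=Y_i/G_i^0$ is a geometrically connected \'etale cover of $X$, and $Y_i\to X'$ is a universal homeomorphism. The normalization in question is thus the normalization of the smooth curve $X'_L$ in a purely inseparable extension of its function field. It is universally homeomorphic to $X'_L$, hence to $(Y_i)_L$.
\enddem

Let $K_1$ be a separable algebraic extension of $K$. We call a finite flat morphism $Z\to X_{K_1}$ {\it admissible} if the direct image of $\calo_Z$ is trivialized by a finite surjective morphism. A torsor under a finite $K_1$-group scheme over a finite \'etale cover of $X_{K_1}$ is admissible. To see this, first split the \'etale cover, and then trivialize the torsor on each sheet.

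\begin{lem}\label{transport}
Let $\Omega$ be an extension of $K_1$, let $x_1,x_2\in X(\Omega)$ and let $\varphi:\omega_{x_1}\to\omega_{x_2}$ be an isomorphism. Then $\varphi$ induces isomorphisms of fibres $Z_{x_1}\cong Z_{x_2}$ for all admissible $Z\to X_{K_1}$. They are functorial in $Z$ and compatible with fibre products. They are the identity when $Z$ is the product of $X_{K_1}$ with a finite $K_1$-scheme. In particular they respect actions of finite $K_1$-group schemes.
\end{lem}

\dem{} We may assume that $K_1/K$ is finite. By Theorem~\ref{crit}, the direct image of $\calo_Z$ on $X$ is an algebra in $\ef(X)$. It contains the trivial bundle $K_1\otimes_K\calo_X$ as a subalgebra. Hence $\varphi$ gives an isomorphism of $K_1\otimes_K\Omega$-algebras between its fibres at $x_1$ and $x_2$. It remains to extend scalars along $K_1\otimes_K\Omega\to\Omega$.
\enddem

\begin{lem}\label{auto}
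Let $\Omega$ be an extension of $K$.
\begin{enumerate}
\item An automorphism of a fibre functor $\ef(X)\to{\rm Vec}_\Omega$ which is the identity on $\et(X)$ is the identity.
\item Assume that $K^s\subset\Omega$ and let $x\in X(\Omega)$. An automorphism of $\omega_x$ which acts trivially on the fibres of all connected finite \'etale covers of $X_{K^s}$ is the identity.
\end{enumerate}
\end{lem}

\dem{} 1. Let $G$ be the automorphism group scheme of the restriction of the fibre functor to ${\cal C}_i$. The gerbe of ${\cal C}_i$ has a maximal \'etale quotient over $K$, obtained by dividing the automorphism groups by their identity components. The representations of this quotient lie in $\et(X)$. Our automorphism therefore gives an element of $G^0(\Omega)$, and this group is trivial.

2. Each object of $\et(X)$ embeds in $(\pi_*\calo_{X'})^{\oplus m}$ for some finite \'etale cover $\pi:X'\to X$. So 1.~applies.
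\enddem

\section{Brauer classes on the torsors of a section}\label{secbr}

We first show that a constant Brauer class cannot die on $Y_i$ through a splitting with torsion determinant.

\begin{prop}\label{survive}
Let $\omega$ be a section and let $Y=Y_i$ be one of its torsors. Let $K'$ be a finite extension of $K$, possibly inseparable, and let $D$ be a central simple $K'$-algebra of degree $e$. Assume that
$$D\otimes_{K'}\calo_{Y_{K'}}\cong {\cal E}nd(N),$$
where $N$ is a vector bundle on $Y_{K'}$ whose determinant has finite order in $\pic(Y_{K'})$. Then $D$ is split.
\end{prop}

\dem{} Write $G=G_i$ and let $\pi:Y_{K'}\to X$ be the projection. It is finite and flat. We claim that $\pi_*N$ is essentially finite.

Let $C$ be the normalization of $(Y_{\ov K})_{\rm red}$. The torsor $Y$ is trivial over $C$, so
$$Y_{K'}\times_XC\cong C\times_{\ov K}S,\qquad\text{where } S=(G\times_K\spec K')\times_K\spec\ov K .$$
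The scheme $S$ is finite over $\ov K$, hence $D$ becomes a matrix algebra over $S$. The pull-back of $N$ to $C\times S$ is therefore $M^{\oplus e}$ for a line bundle $M$. Since $M^{\otimes e}$ is the pull-back of $\det N$, there is an integer $n>0$ such that $M^{\otimes n}$ is trivial. Thus $M$ defines a morphism from $S$ to the group scheme $\pic^0_C[n]$.

Embed $C$ in its Jacobian $J$. Let $C'$ be the normalization of a reduced irreducible component of the inverse image of $C$ under $[n]:J\to J$. The restriction $\pic^0_J\to\pic^0_C$ is an isomorphism, and $[n]^*$ is multiplication by $n$ on $\pic^0_J$. It follows that $\pic^0_C\to\pic^0_{C'}$ kills the subgroup {\it scheme} $\pic^0_C[n]$. As $\pic(S)=0$, the bundle $M$ becomes trivial on $C'\times S$. So $\pi_*N$ becomes trivial on $C'$. The cover $C'$ and this trivialization are defined over a finite extension of $K$, and the claim follows from Theorem~\ref{crit}.

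The algebra ${\cal A}=\pi_*\calo_{Y_{K'}}$ also belongs to $\ef(X)$, and $\omega({\cal A})=\calo(G_{K'})$. Because $\ef(X)$ is a full subcategory, the actions of ${\cal A}$ and of $D$ on $\pi_*N$ are given by morphisms in $\ef(X)$. Hence $\omega(\pi_*N)$ is a module over $D\otimes_{K'}\calo(G_{K'})$. It is locally free of rank $e$ over $\calo(G_{K'})$. Indeed this can be checked over $\ov K$, where $\omega$ becomes isomorphic to the fibre at a point of $X(\ov K)$.

The fibre of $\omega(\pi_*N)$ at the unit element of $G(K')$ is now a $D$-module of dimension $e$ over $K'$. Therefore $D$ is split.
\enddem

The next statement produces splittings of exactly this kind.

\begin{prop}\label{pinch}
Let $L$ be a field of characteristic $p$ with $[L:L^p]=p$. Let $Y$ be an irreducible proper $L$-scheme of dimension $1$. Assume that the normalization $\widetilde Y$ of $Y_{\rm red}$ maps to $Y$ by a universal homeomorphism, and that the residue field of every point of $Y$ contains $L^{1/p}$.

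Let $D$ be a central simple $L$-algebra whose class is killed by $p$. Then $D\otimes_L\calo_Y\cong{\cal E}nd(N)$ for a vector bundle $N$ whose determinant has $p$-power order.
\end{prop}

\dem{} Let $Z\subset Y_{\rm red}$ and $\widetilde Z\subset\widetilde Y$ be the finite subschemes defined by the conductor. On the \'etale site of $Y_{\rm red}$ there is an exact sequence, in which we omit direct images by finite morphisms:
$$1\to{\bf G}_{m,Y_{\rm red}}\to{\bf G}_{m,\widetilde Y}\times{\bf G}_{m,Z}\to{\bf G}_{m,\widetilde Z}\to 1 .$$
Since $\pic(Z)=\pic(\widetilde Z)=0$, it gives an exact sequence
$$\calo(\widetilde Z)^*/\calo(Z)^*\to\pic(Y_{\rm red})\to\pic(\widetilde Y)\to 0$$
and an injection of $H^2(Y_{\rm red},\G)$ into $H^2(\widetilde Y,\G)\oplus\bigoplus_{y\in Z}\br(L(y))$. The group $\calo(\widetilde Z)^*/\calo(Z)^*$ is killed by a power of $p$, because $\widetilde Z\to Z$ is a finite universal homeomorphism.

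The kernel of $\calo_Y^*\to\calo_{Y_{\rm red}}^*$ has a finite filtration with coherent quotients. Its $H^2$ vanishes and its $H^1$ is killed by a power of $p$. We have thus obtained:
\begin{enumerate}
\item[i)] the map $H^2(Y,\G)\to H^2(\widetilde Y,\G)\oplus\bigoplus_{y\in Z}\br(L(y))$ is injective;
\item[ii)] the map $\pic(Y)\to\pic(\widetilde Y)$ is surjective, and its kernel is killed by a power of $p$.
\end{enumerate}

Frobenius acts as multiplication by $p$ on $\br(L)$, so $L^{1/p}$ splits $D$. The normal curve $\widetilde Y$ is a scheme over $L^{1/p}$, and so are the points of $Z$. By i) we get $D\otimes\calo_Y\cong{\cal E}nd(N)$ for some vector bundle $N$. On $\widetilde Y$ this algebra is a matrix algebra, so $N|_{\widetilde Y}\cong M^{\oplus e}$ for a line bundle $M$. By ii) we can lift $M$ to $Y$ and twist $N$ by the inverse of the lift. Then $N|_{\widetilde Y}$ is trivial, and ii) shows that $\det N$ has $p$-power order.
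\enddem

Together, the two propositions give the following alternative.

\begin{theo}\label{alter}
Let $\omega$ be a section. Let $L$ be an algebraic extension of $K$ with $[L:L^p]=p$ and $\br(L)[p]\neq 0$. Then at least one of the following holds:
\begin{enumerate}
\item the set $Y_\infty(L^s)$ is not empty;
\item there are a separable extension $\Omega$ of $L$ and two points of $Y_\infty(\Omega)$ with distinct images in $X(\Omega)$.
\end{enumerate}
\end{theo}

\dem{} Let $E_i$ be the residue field of the generic point of $(Y_i)_L$. These fields form a direct system.

Suppose first that no $E_i$ contains $L^{1/p}$. Then each $E_i$ is separable over $L$, and even regular by Lemma~\ref{unibranch}. So $E=\varinjlim E_i$ is a regular extension of $L$, and the same holds for the fraction field $\Omega$ of $E\otimes_LE$. The two embeddings of $E$ in $\Omega$ give two points of $Y_\infty(\Omega)$. Their images in $X(\Omega)$ differ, because $f\otimes1\neq1\otimes f$ for a non-constant function $f$ on $X$. This is 2.

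Suppose now that $E_{i_0}$ contains $L^{1/p}$. Then so does $E_i$ for every $i\geq i_0$. A generator of $L^{1/p}$ is a regular function on a dense open subset of $((Y_i)_L)_{\rm red}$, and this open subset has no $L^s$-point. Hence $Y_i(L^s)$ is finite.

We claim that $Y_i(L^s)$ is not empty. Otherwise all closed points of $(Y_i)_L$ have inseparable residue fields, and these contain $L^{1/p}$. Choose a central simple $L$-algebra $D$ whose class has order $p$. By Lemma~\ref{unibranch} and Proposition~\ref{pinch}, it is of the form ${\cal E}nd(N)$ on $(Y_i)_L$, with $\det N$ torsion. All these data descend to a finite subextension $K'$ of $L/K$. Proposition~\ref{survive} then shows that $D$ is split, a contradiction.

So $Y_\infty(L^s)$ is a cofiltered limit of non-empty finite sets, which gives 1.
\enddem

\section{Horizontal sections}\label{sechor}

From now on $X$ is isotrivial, and we fix an isomorphism $X_{K^s}\cong X_0\times_{\ov k}K^s$. The scheme of isomorphisms between two curves of genus at least $2$ is finite and unramified. Hence the Galois descent datum on $X_0\times_{\ov k}K^s$ is given by semilinear automorphisms of $X_0$ itself. It induces a descent datum on $X_0^{(p^{-n})}\times_{\ov k}K^s$ for each $n$. We obtain a tower of smooth $K$-curves $X_n$ with morphisms
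$$\rho_n:X_n\to X_n^{(p^n)}=X$$
given by the $n$-th relative Frobenius.

\begin{lem}\label{retract}
\hfill\begin{enumerate}
\item The functor $\rho_n^*:\et(X)\to\et(X_n)$ is an equivalence.
\item For $E\in\ef(X)$, the bundle $\rho_n^*E$ lies in $\et(X_n)$ for all large $n$.
\end{enumerate}
\end{lem}

\dem{} 1. Let $X'\to X$ be a connected Galois \'etale cover with group $\Gamma$ and field of constants $K'$. The bundles trivialized by $X'$ correspond to the semilinear representations of $\Gamma$ over $K'$. The universal homeomorphism $\rho_n$ identifies the \'etale covers of $X$ and $X_n$, with the same $\Gamma$ and the same $K'$.

2. By 1.~and descent of \'etale covers from $\ov K$ to $K^s$, it is enough to trivialize $\rho_n^*E$ by an \'etale cover over $\ov K$. There $E$ is associated with a torsor under a finite group scheme $G$. Up to an isomorphism of schemes, $\rho_n$ is the $n$-th power of the absolute Frobenius. Pulling back by the latter amounts to pushing the torsor along $G\to G^{(p^n)}$. For large $n$ this homomorphism factors through $\pi_0(G)$.
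\enddem

For $E\in\ef(X)$, let $r(E)$ be the object of $\et(X)$ such that $\rho_n^*r(E)=\rho_n^*E$ for large $n$. This defines an exact $K$-linear tensor functor $r$, which is the identity on $\et(X)$. It is the retraction mentioned in the introduction.

Let $\Omega$ be an extension of $K$. Suppose that $x\in X(\Omega)$ lifts to $X_n(\Omega)$ for every $n$. The lifts are unique, so we get an isomorphism
\begin{equation}\label{hor}
\omega_x\cong\omega_x\circ r
\end{equation}
which is the identity on $\et(X)$. This applies to the constant points of $X(K)$, whose sections are therefore horizontal. If $K^s\subset\Omega$, it also applies to all points of $X_0(\Omega^{p^\infty})$.

\begin{lem}\label{komega}
To each section $\omega$ one can attach a purely inseparable extension $K_\omega$ of $K$ with the following properties.
\begin{enumerate}
\item The section $\omega$ is horizontal if and only if $K_\omega=K$.
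\item Let $\Omega$ be an extension of $K^s$. If $(x,\varphi)\in Y_\infty(\Omega)$ and $x\in X_0(\Omega^{p^\infty})$, then $K_\omega\subset\Omega$.
\end{enumerate}
\end{lem}

\dem{} Let $T$ be the affine $K$-scheme of isomorphisms $\omega\to\omega\circ r$ which are the identity on $\et(X)$. Then $\omega$ is horizontal if and only if $T(K)\neq\emptyset$. By (\ref{hor}), a point $(x,\varphi)$ as in 2.~gives a point of $T(\Omega)$. In particular $T(\ov K)\neq\emptyset$.

By Lemma~\ref{auto}, 1., the scheme $T$ has at most one point with values in any extension of $K$. Hence its underlying space is a single point, whose residue field is purely inseparable over $K$. We take this field as $K_\omega$.
\enddem

We now show that a point outside $X_0(\Omega^{p^\infty})$ is determined by its fibre functor. Every connected finite \'etale cover of $X_{K^s}$ has the form $X'_0\times_{\ov k}K^s$, where $X'_0$ is an \'etale cover of $X_0$. We embed $X'_0$ in its Jacobian $J$ by means of a $\ov k$-point. A non-trivial automorphism of a curve of genus at least $2$ acts non-trivially on the Jacobian, so no non-zero translation preserves $X'_0$. This has the following consequence.

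\medskip

\noindent $(*)$ {\it Let $F$ be an algebraically closed field with $\ov k\subset F\subset\Omega$. Let $x'_1\neq x'_2$ be points of $X'_0(\Omega)$ such that $c=x'_1-x'_2$ lies in $J(F)$. Then $x'_1\in X'_0(F)$.}

\medskip

\noindent Indeed $x'_1$ is a point of the finite $F$-scheme $X'_0\cap(X'_0+c)$.

\begin{prop}\label{rigid}
Let $\Omega$ be a separably closed extension of $K^s$. Let $x_1,x_2\in X(\Omega)$ with $x_1\notin X_0(\Omega^{p^\infty})$, and let $\varphi:\omega_{x_1}\to\omega_{x_2}$ be an isomorphism. Then $x_1=x_2$ and $\varphi$ is the identity.
\end{prop}

\dem{} Let $X'_0\subset J$ be as above. Let $x'_1\in X'_0(\Omega)$ lie above $x_1$, and let $x'_2$ be its image under $\varphi$. By Lemma~\ref{auto}, 2., it is enough to prove that $x'_1=x'_2$ for all such choices.

Pull back the isogeny $F^n:J^{(p^{-n})}\to J$ to $X'_0\times_{\ov k}K^s$. This gives a torsor under $\ker F^n$ which is admissible over $X_{K^s}$. By Lemma~\ref{transport}, its fibres at $x'_1$ and $x'_2$ are isomorphic torsors. So $c=x'_1-x'_2$ has trivial image in $H^1(\Omega,\ker F^n)$, that is,
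$$c\in F^n\big(J^{(p^{-n})}(\Omega)\big)=J(\Omega^{p^n}).$$
This holds for every $n$, hence $c\in J(\Omega^{p^\infty})$. As $x'_1\notin X'_0(\Omega^{p^\infty})$, statement $(*)$ gives $x'_1=x'_2$.
\enddem

\begin{cor}\label{inj}
Let $x\in X(K)$ be non-constant. Then $\omega_x$ is not horizontal, and it is not isomorphic to $\omega_y$ for any other $y\in X(K)$.
\end{cor}

\dem{} The second assertion is Proposition~\ref{rigid} with $\Omega=K^s$. For the first one, choose $y\in X_0(\ov k)$. The restrictions of $\omega_x\otimes K^s$ and $\omega_y$ to $\et(X)$ are isomorphic, since any two $K^s$-points are joined by an \'etale path on $X_{K^s}$. If $\omega_x$ were horizontal, then (\ref{hor}) would give $\omega_x\otimes K^s\cong\omega_y$. This contradicts Proposition~\ref{rigid}.
\enddem

\section{Proof of Theorem~\ref{main} when $[K:K^p]=p$}\label{seca}

By Corollary~\ref{inj}, it remains to show that a non-horizontal section comes from a rational point. We prove a slightly more general statement, which will also be used in the next section.

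\begin{prop}\label{overL}
Let $\omega$ be a section. Let $L$ be a purely inseparable extension of $K$ such that $[L:L^p]=p$, $\br(L)[p]\neq0$ and $K_\omega\not\subset L$. Then $Y_\infty(L)$ contains a point $(x,\varphi)$ with $x$ non-constant.
\end{prop}

\dem{} Let $\Omega$ be a separably closed field which is a separable extension of $L^s$. The extension $LK_\omega/L$ is purely inseparable and non-trivial, so $K_\omega\not\subset\Omega$. By Lemma~\ref{komega}, 2., no point of $Y_\infty(\Omega)$ lies above $X_0(\Omega^{p^\infty})$.

Let $(x_1,\varphi_1)$ and $(x_2,\varphi_2)$ be two points of $Y_\infty(\Omega)$. Proposition~\ref{rigid}, applied to $\varphi_2\varphi_1^{-1}$, shows that they are equal. Thus $Y_\infty(\Omega)$ has at most one element for every such $\Omega$.

This excludes the second case of Theorem~\ref{alter}. Hence $Y_\infty(L^s)$ has exactly one element $(x,\varphi)$, and $x$ is not constant. Being unique, this element is fixed by ${\rm Gal}(L^s/L)$. So it belongs to $Y_\infty(L)$.
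\enddem

Assume that $K$ satisfies a) and that $\omega$ is not horizontal. Then $K_\omega\neq K$, and we can take $L=K$. By (\ref{points}), we get $\omega\cong\omega_x$ for a non-constant point $x\in X(K)$. This proves Theorem~\ref{main} in case a).

\section{Function fields of higher dimension}\label{secb}

Assume now that $K$ satisfies b). Then $K$ is finitely generated over $k$, of transcendence degree $d\geq2$. We apply Proposition~\ref{overL} to $d$ different fields and compare the resulting points. Infinitesimal torsors give no information over $K^{\rm perf}$, so the comparison uses \'etale ones.

\begin{lem}\label{rigidperf}
Let $x_1,x_2\in X(K^{\rm perf})$ with $x_1$ non-constant, and let $\varphi:\omega_{x_1}\to\omega_{x_2}$ be an isomorphism over $K^{\rm perf}$. Then $x_1=x_2$ and $\varphi$ is the identity.
\end{lem}

\dem{} Let $X'_0\subset J$ be as in section~\ref{sechor}. Let $x'_1\in X'_0(\ov K)$ lie above $x_1$, and let $x'_2$ be its image under $\varphi$. As in Proposition~\ref{rigid}, it suffices by $(*)$ to show that $c=x'_1-x'_2$ lies in $J(\ov k)$.

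Choose a finite separable extension $K_1$ of $K$ over which the cover, its identification with a constant curve and its embedding in $J$ are defined. Choose a finite extension $K'$ of $K_1$ over which $x'_1$ and $x'_2$ are defined. Let $k'$ be the algebraic closure of $k$ in $K'$.

Fix a prime $\ell\neq p$ and apply Lemma~\ref{transport} to the pull-back of $[\ell^m]:J\to J$. We find that $c$ is divisible by $\ell^m$ in $J(K'^{\,\rm perf})$. Since $[\ell^m]$ is \'etale, $c$ is divisible by $\ell^m$ in $J(K')$, and this holds for every $m$. By the Lang--N\'eron theorem (\cite{Co}), the group $J(K')/J(k')$ is finitely generated. So a non-zero multiple of $c$ lies in $J(k')$, which implies $c\in J(\ov k)$.
\enddem

\dem{ of Theorem~\ref{main} in case b)} Let $\omega$ be a non-horizontal section. Then $K_\omega$ contains $a^{1/p}$ for some $a\in K\setminus K^p$. Complete $a$ to a $p$-basis $(a,t_2,\dots,t_d)$ of $K$ and put $t_1=a-t_2-\dots-t_d$. Then $(t_1,\dots,t_d)$ is again a $p$-basis, hence a separating transcendence basis of $K/k$, and $a=t_1+\dots+t_d$. For $1\leq j\leq d$, set
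$$F_j=k(t_i:i\neq j)^{\rm perf},\qquad L_j=KF_j\subset K^{\rm perf}.$$

We check that $L_j$ satisfies the hypotheses of Proposition~\ref{overL}. It is a finite separable extension of $F_j(t_j)$, so $t_j$ is a $p$-basis of $L_j$. Since $a-t_j\in L_j^p$, we have $a\notin L_j^p$, and therefore $K_\omega\not\subset L_j$. Next, choose a place of $L_j/F_j$, with uniformizer $f$ and residue field $F'$. The group $H^1(F_j,\Z/p)$ is infinite because $d\geq 2$, and $F'/F_j$ is finite. So some character $\chi\in H^1(F_j,\Z/p)$ stays non-zero over $F'$. The cyclic algebra $(\chi,f)$ is not split over the completion, hence $\br(L_j)[p]\neq0$.

We thus obtain, for each $j$, a point of $Y_\infty(L_j)$ above a non-constant point of $X$. By Lemma~\ref{rigidperf}, these $d$ points coincide in $Y_\infty(K^{\rm perf})$. They are therefore defined over $\bigcap_jL_j$.

The monomials $t_1^{e_1}\cdots t_d^{e_d}$ with $e_i\in\Z[1/p]\cap[0,1)$ form a $K$-basis of $K^{\rm perf}$, and $L_j$ is spanned by those with $e_j=0$. Hence $\bigcap_jL_j=K$, and $\omega$ comes from a non-constant point of $X(K)$.
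\enddem

\section{A pro-$p$ version}\label{secp}

Let $\ef_p(X)\subset\ef(X)$ be the Tannakian subcategory of the bundles whose monodromy group scheme over $\ov K$ has $p$-power order. We call its fibre functors {\it pro-$p$ sections}. The proof of Lemma~\ref{retract} shows that $r$ maps $\ef_p(X)$ to $\ef_p(X)\cap\et(X)$. Horizontal pro-$p$ sections are then defined as before.

\begin{theo}\label{prop-p}
Assume that $[K:K^p]=p$ and $\br(K)[p]\neq0$. Let $X$ be as in Theorem~\ref{main}. Then the non-constant points of $X(K)$ correspond bijectively to the isomorphism classes of non-horizontal pro-$p$ sections.
\end{theo}

\dem{} Call {\it $p$-tower} a finite composition of morphisms of smooth, projective, connected $\ov K$-curves, each of which is either purely inseparable, or \'etale and Galois of $p$-power degree. The separable part of a $p$-tower is \'etale, and its Galois closure has $p$-power degree. Any two $p$-towers over $X_{\ov K}$ are dominated by a third one.

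A vector bundle $E$ lies in $\ef_p(X)$ if and only if $E_{\ov K}$ is trivialized by a $p$-tower. For the direct implication, take the normalization of the reduced monodromy torsor. Conversely, such a bundle is essentially finite by Theorem~\ref{crit}; let $G$ be its monodromy group over $\ov K$. A high Frobenius pull-back of $E_{\ov K}$ is associated with a faithful representation of $\pi_0(G)$, and it is trivialized by the separable part of the tower. So $\pi_0(G)$ is a $p$-group.

We now repeat sections~\ref{secfib} to~\ref{seca} with $\ef_p(X)$ in place of $\ef(X)$. It only has to be checked that the auxiliary bundles belong to $\ef_p(X)$. They occur in two places.

\begin{itemize}
\item Proposition~\ref{survive} is applied only in Theorem~\ref{alter}. There we may take $D$ of degree $p$, since its class is split by $L^{1/p}$, and $\det N$ has $p$-power order by Proposition~\ref{pinch}. So the integer $n$ in the proof of Proposition~\ref{survive} can be taken to be a power of $p$. Then both $C\to X_{\ov K}$ and $C'\to C$ are $p$-towers, and $\pi_*N\in\ef_p(X)$.

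\item In Lemma~\ref{auto} and Proposition~\ref{rigid}, it is enough to use the Galois \'etale covers of $X_{K^s}$ of $p$-power degree. Such a cover, the torsors under $\ker F^n$ over it, and their Galois conjugates are all trivialized by $p$-towers. Hence the algebras used in Lemma~\ref{transport} belong to $\ef_p(X)$.
\end{itemize}
The remaining arguments are unchanged.
\enddem

Suppose in addition that $X$ has $p$-rank zero. Then $X_{\ov K}$ has no non-trivial connected Galois \'etale cover of $p$-power degree. So $\ef_p(X)$ is the category of bundles with infinitesimal monodromy, and it has a single horizontal section, namely
$$\omega_0(E)=\varinjlim_nH^0(X_n,\rho_n^*E).$$
Let $\pi^{\rm loc}$ be the automorphism group scheme of $\omega_0$; it is pro-infinitesimal. The pro-$p$ sections are classified by the pointed set $H^1(K,\pi^{\rm loc})$ of fpqc torsors, and Theorem~\ref{prop-p} takes the following form.

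\begin{cor}\label{prank}
Let $K$ be a local or global field of characteristic $p$. Let $X$ be an isotrivial smooth, projective, geometrically connected $K$-curve of genus at least $2$ and of $p$-rank zero. Then the evaluation map
$$X(K)\to H^1(K,\pi^{\rm loc})$$
sends the constant points to the trivial class, and it maps the non-constant points bijectively onto the non-trivial classes.
\end{cor}

\end{document}
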